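\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\R{{\bf R}}
\def\ep{\varepsilon}
\def\supp{{\rm Supp}}

\begin{document}
\title{Exact rates of convergence of the\\ iterative proportional fitting procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The iterative proportional fitting procedure (IPFP, or Sinkhorn algorithm) rescales in turn the rows and the columns of a non-negative $p\times q$ matrix in order to reach prescribed marginals. Brossard and Leuridan described the limit points of the resulting sequence $(X_n)$ and left open which rates may occur when the convergence is slow. Wang recently proved that the error on the marginals is then $O(1/n)$.

We give an asymptotic equivalent of every entry of $X_n$, for all initial matrices and all marginals, compatible or not. It is the product of a geometric term, a power of $n$ and powers of iterated logarithms. The exponents are explicit, and any number of iterated logarithms can occur. The error on the whole matrix is either at most geometric or equivalent to a constant times $1/n$. In the case of slow convergence, $n$ times the error on the marginals has an explicit limit, whose supremum over all data is $\min(p,q)-1$. The equivalents and the dichotomy extend to multiway tables with any number of compatible marginals.

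Finally, the rate $1/n$ is not uniform with respect to the marginals. We prove a uniform bound of order $(p+q)\ln n/n$ and show that it is attained.
\end{abstract}

\noindent
Keywords: iterative proportional fitting - Sinkhorn algorithm - contingency tables - rate of convergence - relative entropy.\\
MSC Classification: 15B51 - 62H17 - 62B10 - 68W40.

\section{Introduction}

\subsection{The iterative proportional fitting procedure}

Let $p,q\ge2$, and let $a\in\R^p$ and $b\in\R^q$ be probability vectors with positive components. Let $X_0$ be a non-negative $p\times q$ matrix with total sum $1$ and with no null row or column. As in~\cite{BL}, the row and column sums of a matrix $X$ are denoted by $X(i,+)$ and $X(+,j)$, and $R_i(X)=X(i,+)/a_i$, $C_j(X)=X(+,j)/b_j$. The IPFP is the recursion
$$X_{2n+1}(i,j)=\frac{X_{2n}(i,j)}{R_i(X_{2n})},\qquad
X_{2n+2}(i,j)=\frac{X_{2n+1}(i,j)}{C_j(X_{2n+1})}.$$
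The error on the marginals is
$$e(X)=\sum_i|X(i,+)-a_i|+\sum_j|X(+,j)-b_j|.$$

Call $\Gamma(a,b,X_0)$ the set of non-negative matrices with marginals $a,b$ and support included in $\supp(X_0)$. There are three cases. If some matrix of this set has the same support as $X_0$, then $(X_n)$ converges at an at least geometric rate. If the set is non-empty but contains no such matrix, the convergence is slow. If it is empty, $(X_n)$ diverges, while $(X_{2n})$ and $(X_{2n+1})$ converge~\cite{GR}.

In the second case, theorem~3 of Brossard and Leuridan~\cite{BL} gives $e(X_n)=o(n^{-1/2})$. They exhibit an example with rate $1/n$, and leave open whether other slow rates are possible. Our aim is to find all the rates.

\subsection{Probabilistic tools and multiway tables}\label{tables}

For non-negative measures $Y,X$ on a finite set, we write $Y(f)=\sum Yf$ and
$$D(Y||X)=\sum\Big(Y\ln\frac YX-Y+X\Big)\ge0,$$
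with $0\ln0=0$. For probability measures, this is the relative entropy. If $\Gamma(a,b,X_0)$ is non-empty and $L=\lim X_n$, then for $n\ge1$,
\begin{equation}\label{descent}
e(X_{n+1})\le e(X_n),\qquad D(L||X_n)-D(L||X_{n+1})\ge e(X_n)^2/2.
\end{equation}
The first inequality is proved in~\cite{BL}. The second is Pinsker's inequality, because the difference is the relative entropy of $a$ or $b$ with respect to the marginal being corrected.

The procedure is also used for tables with more than two indices. Let $X_0$ be a positive probability on a finite set $\Omega$, let $\pi_1,\ldots,\pi_s$ be partitions of $\Omega$, and let $S$ be a probability on $\Omega$ which charges every block of every $\pi_k$. For $n\ge0$ and $1\le k\le s$, set
$$X_{sn+k}=X_{sn+k-1}\exp(-r_n^k),\quad\text{where }
r_n^k=\ln\frac{X_{sn+k-1}(P)}{S(P)}\text{ on each block }P\in\pi_k.$$
The masses of the blocks are called the marginals. By Csisz\'ar's theorem \cite[theorem~3.2]{Cs}, $(X_n)$ converges to the minimizer $L$ of $D(\cdot||X_0)$ among the probabilities having the same marginals as $S$. The support of $L$ contains the supports of all these probabilities.

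\section{Old and new results}

In the case of slow convergence, examples with $e(X_n)$ of order $1/n$ go back to Soules~\cite{So} and Achilles~\cite{Ac}. L\'eger~\cite{Le} proved a bound $O(n^{-1/2})$, and Qu, Galichon, Gao and Ugander~\cite{QGGU} a lower bound of order $1/n$. In 2026, Wang obtained $O(\ln n/n)$ in~\cite{W1} and then $O(1/n)$ in~\cite{W2}, with constants depending on $a$, $b$ and $X_0$. So the order of $e(X_n)$ is known in this case. In the case of divergence, a bound of order $1/n$ up to logarithmic factors is given in~\cite{W3}, building on Baradat and Ventre~\cite{BV}. For more than two marginals, geometric rates are known under additional assumptions (see~\cite{EL}). We know of no earlier result giving the limit of $ne(X_n)$ in general, the rates of the individual entries, or the slow rate for multiway tables.

We start from the following statement, which covers the three cases. Rows and columns are viewed as two disjoint sets of vertices.

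\begin{theo}\label{old} (Limit points, \cite[theorems 4 to 6]{BL})
One can attach to the rows and to the columns positive numbers $\lambda(i)$ and $\lambda(j)$, depending only on $a$, $b$ and $\supp(X_0)$, with the following properties.
\begin{enumerate}
\item $R_i(X_{2n})\to\lambda(i)$ and $C_j(X_{2n+1})\to1/\lambda(j)$.
\item If $(i,j)\in\supp(X_0)$, then $\lambda(j)\le\lambda(i)$. If the inequality is strict, $X_n(i,j)\to0$ at a geometric rate.
\item Set $a'_i=\lambda(i)a_i$. Then $(X_{2n})$ converges to a matrix $L\in\Gamma(a',b,X_0)$, whose support $\Sigma$ contains the support of every matrix of this set.
\end{enumerate}
When $\Gamma(a,b,X_0)$ is non-empty, all these numbers are equal to $1$.
\end{theo}

The exponents in our results come from the next construction, which is justified by lemma~\ref{legit}.

\begin{defi}\label{exponents}
Let $N$ be a finite-dimensional real vector space, $B$ a bilinear form on $N$, not necessarily symmetric, and $g=(g_\omega)_{\omega\in E}$ a finite family of linear forms. The triple $(N,B,g)$ is {\rm admissible} if $B(u,u)>0$ for all $u\ne0$ and if some vector makes all the $g_\omega$ positive.

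If $E\neq\emptyset$, there is then a unique $h_1\in N$ for which some {\rm multiplier} $\alpha\in\R_+^E$ satisfies, for all $\omega\in E$,
\begin{equation}\label{kkt}
g_\omega(h_1)\ge1,\qquad \alpha_\omega\,(g_\omega(h_1)-1)=0,\qquad
B(\cdot,h_1)=\sum_{\omega'\in E}\alpha_{\omega'}g_{\omega'}.
\end{equation}
Let $U$ be the union of the supports of the multipliers, and
$$N_2=\bigcap_{\omega\in U}\ker g_\omega,\qquad E_2=\{\omega\in E\setminus U:g_\omega(h_1)=1\}.$$
Restricting $B$ and $(g_\omega)_{\omega\in E_2}$ to $N_2$ gives an admissible triple with fewer forms. It provides $h_2$, and so on until no form is left. The vectors $h_1,\ldots,h_M$ are the {\rm exponents} of the triple. If $E=\emptyset$, then $M=0$.
\end{defi}

When $B$ is symmetric, $h_1$ is simply the minimizer of $B(h,h)$ under the constraints $g_\omega(h)\ge1$. In this case the construction is due to Soudry, Hoffer, Nacson, Gunasekar and Srebro~\cite{SHNGS}, who used it for gradient descent on separable data.

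Let us go back to matrices. We call {\it cells} the connected components of the bipartite graph with edge set $\Sigma$, and we denote by $\mu(K)$ the mass given by $L$ to the cell $K$. Let $N$ be the space of real functions on the cells, also viewed as functions of the rows and columns. Set
$$E=\{(i,j)\in\supp(X_0)\setminus\Sigma:\lambda(i)=\lambda(j)\},$$
$$g_{(i,j)}(u)=u(j)-u(i),\qquad B(u,v)=\sum_K\mu(K)u(K)v(K).$$
We shall see that this triple is admissible. In particular, the elements of $E$ are the arcs of an acyclic graph on the cells. The exponents $h_1,\ldots,h_M$ depend only on $a$, $b$ and $\supp(X_0)$. Write $\ln_0t=t$ and $\ln_mt=\ln(\ln_{m-1}t)$.

\begin{theo}\label{matrices} (Exact rates for matrices)
The following statements hold for all $a$, $b$ and $X_0$.
\begin{enumerate}
\item For every $(i,j)\in\supp(X_0)$, there exists $c(i,j)>0$ such that
$$X_{2n}(i,j)\sim\lambda(i)X_{2n+1}(i,j)\sim c(i,j)\Big(\frac{\lambda(j)}{\lambda(i)}\Big)^n\prod_{m=1}^M(\ln_{m-1}n)^{h_m(i)-h_m(j)}.$$
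\item If $E$ is empty, $(X_{2n})$ and $(X_{2n+1})$ converge at an at least geometric rate.
\item Otherwise, $n(X_{2n}-L)$ and $n(X_{2n+1}-\lim_kX_{2k+1})$ converge to non-null matrices, and
$$\frac{R_i(X_{2n})}{\lambda(i)}=1-\frac{h_1(i)}n+o\Big(\frac1n\Big),\qquad
\lambda(j)C_j(X_{2n+1})=1+\frac{h_1(j)}n+o\Big(\frac1n\Big).$$
\item In the case of slow convergence, let $\ell\le\min(p,q)-1$ be the greatest length of a directed path in the graph of the cells. Then
$$ne(X_n)\to2\sum_K\mu(K)|h_1(K)|\le\ell,\qquad
nD(L||X_n)\to2\sum_K\mu(K)h_1(K)^2\le\frac{\ell^2}2.$$
\end{enumerate}
\end{theo}

So the only slow rate for the whole matrix is $1/n$, and the limits in item~4 do not depend on the values of the positive entries of $X_0$. The entries themselves show many other rates, as we now illustrate.

Take an acyclic directed graph on $\{1,\ldots,p\}$, let $\supp(X_0)$ consist of the diagonal and of the arcs, and let $b=a$. The off-diagonal part of a matrix of $\Gamma(a,a,X_0)$ is a circulation, so it is null. Hence $L$ is diagonal, the cells are the vertices and $E$ is the set of arcs. The last condition in~\eqref{kkt} says that $a_ih_1(i)$ is the inflow minus the outflow of $\alpha$ at $i$.

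\paragraph{A path.} For the path $1\to2\to\cdots\to p$, we get $h_1(i)=i-\sum_kka_k$, with positive multipliers $\alpha_{(i,i+1)}=-\sum_{k\le i}a_kh_1(k)$. When $a_1$ and $a_p$ approach $1/2$, the limit of $ne(X_n)$ approaches $p-1$. Splitting a row or a column into proportional ones does not change $e(X_n)$. Thus the bound $\min(p,q)-1$ is optimal for all $p$ and $q$.

\paragraph{Non-integer exponents.} Let $1/2\le t<1$, $a=b=\frac12(1-t,t,t,1-t)$ and
$$X_0=\frac17\begin{pmatrix}1&1&0&1\\0&1&0&0\\0&0&1&1\\0&0&0&1\end{pmatrix}.$$
Then $h_1=(-t,1-t,t-1,t)$, and the only multiplier vanishes on the arc $(1,4)$ and nowhere else. If $t>1/2$, we have $M=1$ and $X_n(1,4)\sim cn^{-2t}$. If $t=1/2$, we have $M=2$, $h_2=\frac12(-1,-1,1,1)$ and $X_n(1,4)\sim c/(n\ln n)$.

\paragraph{Iterated logarithms.} Take the vertex set $\{0,1\}^M$ with uniform marginals. For $1\le m\le M$ and $\sigma\in\{0,1\}^{M-m}$, draw an arc of type $m$ from $(0,\ldots,0,\sigma)$ to $(1,\ldots,1,\sigma)$. These arcs form a tree. By induction, the $m$-th triple consists of the functions of $(x_m,\ldots,x_M)$ and of the arcs of type at least $m$, and $h_m(x)=x_m-1/2$. Indeed, this function increases by $1$ along each of these arcs, and \eqref{kkt} holds with $\alpha=2^{m-2-M}$ on the arcs of type $m$ and $\alpha=0$ elsewhere. The multiplier is unique since a contracted tree is a tree. Therefore the entry of $X_n$ located at the arc of type $M$ is equivalent to
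$$\frac c{n\,\ln n\,\ln_2n\cdots\ln_{M-1}n}.$$

\medskip
We turn to the setting of subsection~\ref{tables}. Let $F_k$ be the space of functions on $\Omega$ which are constant on the blocks of $\pi_k$. For $u=(u^1,\ldots,u^s)$ in $F=F_1\times\cdots\times F_s$, set $Au=u^1+\cdots+u^s$. With $r_n=(r_n^1,\ldots,r_n^s)$ and $\theta_n=r_0+\cdots+r_{n-1}$, we have $X_{sn}=X_0\exp(-A\theta_n)$. Define
\begin{equation}\label{triple}
\begin{gathered}
\Sigma=\supp(L),\qquad E=\Omega\setminus\Sigma,\qquad N=\{u\in F:Au=0\text{ on }\Sigma\},\\
g_\omega(u)=(Au)(\omega),\qquad B(u,v)=\sum_{1\le l\le k\le s}L(u^kv^l).
\end{gathered}
\end{equation}
For $s\ge3$, the form $B$ need not be symmetric on $N$.

\begin{theo}\label{multiway} (Exact rates for multiway tables)
The triple $(N,B,(g_\omega)_{\omega\in E})$ is admissible. Let $h_1,\ldots,h_M$ be its exponents.
\begin{enumerate}
\item The sequence $\theta_n-\sum_{m=1}^Mh_m\ln_mn$ converges. Hence for every $\omega\in\Omega$, there exists $c(\omega)>0$ such that $X_n(\omega)\sim c(\omega)\prod_{m=1}^M(\ln_{m-1}n)^{-g_\omega(h_m)}$.
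\item If $E$ is empty, $X_n\to L$ at an at least geometric rate.
\item Otherwise, $nr_n\to h_1$, each sequence $(n(X_{sn+k}-L))_n$ has a non-null limit, and $nD(L||X_n)\to sB(h_1,h_1)$.
\end{enumerate}
\end{theo}

We do not treat incompatible marginals when $s\ge3$.

In view of item~4 of theorem~\ref{matrices}, one may hope for a bound $e(X_n)\le C(X_0)/n$ valid for all $n$ and all compatible marginals. Our last theorem shows that this is false, and gives the correct bound. Call $\nu$ the least positive entry of $X_0$, and $\delta$ the least positive value of $|a(I)-b(J)|$ over all sets $I$ of rows and $J$ of columns.

\begin{theo}\label{uniform} (Uniform rate)
\begin{enumerate}
\item There is an absolute constant $C$ such that, whenever $\Gamma(a,b,X_0)$ is non-empty,
$$\forall n\ge1,\qquad e(X_n)\le C\,\frac{p+q}n\,\ln\frac{\min(n,1/\delta)}\nu.$$
\item For every even $p=q\ge4$, there is a matrix $X_0$ such that for every large enough $n$, some marginals with $\Gamma(a,b,X_0)\ne\emptyset$ give
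$$e(X_n)\ge\frac{(p+q)\ln n}{300\,n}.$$
\end{enumerate}
\end{theo}

The proofs of theorems~\ref{matrices} and~\ref{multiway} separate the scaling factors into a part which converges and a part which drifts to infinity. The latter approximately solves a differential equation, which we study first.

\section{A differential equation with exponential terms}

We shall use Gordan's theorem: finitely many linear forms are simultaneously positive at some vector, unless a non-trivial combination of them with non-negative coefficients is null.

\begin{lemm}\label{legit}
Let $(N,B,g)$ be admissible, with $E\ne\emptyset$. Then $h_1$ exists and is unique, the set $\Pi$ of multipliers is convex and compact, $U$ is non-empty, and the restricted triple of definition~\ref{exponents} is admissible.
\end{lemm}

\begin{proof}
The polyhedron $\mathcal C=\{u:\forall\omega,\ g_\omega(u)\ge1\}$ is non-empty. By linear programming duality, a vector $h$ has a multiplier if and only if $h\in\mathcal C$ and $B(u-h,h)\ge0$ for all $u\in\mathcal C$. Stampacchia's theorem~\cite{St} says that this variational inequality has exactly one solution, since $B$ is coercive.

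The set $\Pi$ is closed and convex. It is bounded, as one sees by evaluating the last equality of~\eqref{kkt} at a point of $\mathcal C$. It does not contain $0$ since $h_1\ne0$. By convexity, some $\alpha\in\Pi$ has support $U$.

Assume that $\sum_{E_2}\beta_\omega g_\omega$ vanishes on $N_2$, with $\beta\ge0$. This form can be written $\sum_Uc_\omega g_\omega$, so $\alpha+\eta(\beta-c)\in\Pi$ for small $\eta>0$. The definition of $U$ forces $\beta=0$, and Gordan's theorem applies.
\end{proof}

For a gradient descent, an expansion in iterated logarithms with a bounded remainder is proved in~\cite{SHNGS}. We need a non-symmetric and perturbed version, with a convergent remainder. The proof below uses Volterra's Lyapunov function.

\begin{prop}\label{ode}
Let $(N,B,g)$ be admissible. Let $z:[t_0,+\infty[\to N$ be locally absolutely continuous and such that, almost everywhere,
\begin{equation}\label{edo}
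B(\cdot,z'(t))=\sum_{\omega\in E}w_\omega(t)\exp(-g_\omega(z(t)))\,g_\omega+\ep(t),
\end{equation}
where the $w_\omega$ are measurable functions with limits $\bar w_\omega\in{]0,+\infty[}$, and $\ep$ is integrable with values in the dual of $N$. Then $z(t)-\sum_{m=1}^Mh_m\ln_mt$ converges as $t\to+\infty$. If $E\ne\emptyset$, the vector $\big(tw_\omega(t)\exp(-g_\omega(z(t)))\big)_{\omega\in E}$ converges to a multiplier of $h_1$.
\end{prop}

\begin{proof}
Write $\ep(t)=B(\cdot,\tilde\ep(t))$ and add $\int_t^{+\infty}\tilde\ep$ to $z(t)$. This changes $z$ by $o(1)$, and we keep the products $w_\omega\exp(-g_\omega(z))$ unchanged by multiplying each $w_\omega$ by a factor tending to $1$. So we may assume that $\ep=0$. We argue by induction on the size of $E$. If $E$ is empty, $z$ is constant.

Otherwise, set $h=h_1$ and $T=\{\omega\in E:g_\omega(h)=1\}$. For $y\in\R^E$, define $Gy\in N$ by $B(\cdot,Gy)=\sum y_\omega g_\omega$. Thus $\Pi$ is the set of $y\ge0$ such that $y=0$ outside $T$ and $Gy=h$. In the time scale $\tau=\ln t$, set
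$$\rho(\tau)=z(t)-\tau h,\qquad y_\omega(\tau)=t\bar w_\omega\exp(-g_\omega(z(t))),\qquad\kappa_\omega(\tau)=w_\omega(t)/\bar w_\omega.$$
Then $\kappa_\omega\to1$ and, with $\kappa y$ denoting the componentwise product,
\begin{equation}\label{lv}
\rho'=G(\kappa y)-h,\qquad y_\omega'=y_\omega\big(1-g_\omega(G(\kappa y))\big),
\end{equation}
\begin{equation}\label{yrho}
\ln(y_\omega/\bar w_\omega)=-(g_\omega(h)-1)\tau-g_\omega(\rho).
\end{equation}

\paragraph{The function $y$ is bounded.}
Let $Y=\sum y_\omega$. We have $B(h,Gy)\ge Y$, so $B(Gy,Gy)\ge2cY^2$ for some $c>0$. Hence $Y'=Y-B(G(\kappa y),Gy)\le Y-cY^2$ for large $\tau$, and $Y$ is bounded.

\paragraph{The function $y$ converges.}
Let $\alpha$ minimize $D(\cdot||\bar w)$ on $\Pi$. Its support is $U$, because $x\ln x$ has slope $-\infty$ at $0$. Set $V=D(\alpha||y)$. By~\eqref{lv} and~\eqref{kkt},
$$V'=\sum_\omega(y_\omega-\alpha_\omega)\big(1-g_\omega(G(\kappa y))\big)=-W(y)+o(1),$$
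where
$$W(y)=\sum_\omega y_\omega(g_\omega(h)-1)+B(Gy-h,Gy-h).$$
On $\R_+^E$, the function $W$ is continuous and non-negative, and it vanishes exactly on $\Pi$.

We claim that if $\tau_k\to+\infty$ and $W(y(\tau_k))\to0$, then $V(\tau_k)\to0$. By compactness we may assume that $y(\tau_k)$ tends to some $\beta\in\Pi$. Since $\alpha-\beta$ is supported by $T$ and $G(\alpha-\beta)=0$, equality~\eqref{yrho} gives $\sum(\alpha_\omega-\beta_\omega)\ln(y_\omega/\bar w_\omega)=0$. Therefore
$$D(\alpha||y)-D(\beta||y)=D(\alpha||\bar w)-D(\beta||\bar w)\le0.$$
As $D(\beta||y(\tau_k))\to0$, the claim follows.

Consequently, for every $\eta>0$ there exists $c>0$ such that $V'\le-c$ at almost every large time where $V\ge\eta$. Hence $V\to0$, so $y\to\alpha$. This is the last assertion of the proposition.

\paragraph{Induction step.}
Now \eqref{lv} gives $\rho(\tau)=o(\tau)$. By~\eqref{yrho}, $y_\omega$ decays exponentially if $\omega\notin T$, and $g_\omega(\rho)$ converges if $\omega\in U$. Since $B$ is positive definite, $N$ is the direct sum of $N_2$ and of $\{v:\forall u\in N_2,\ B(u,v)=0\}$. Write $\rho=\tilde z+\varphi$ accordingly. The forms $g_\omega$ with $\omega\in U$ vanish on $N_2$ and separate the points of the second summand, so $\varphi$ converges. For $u\in N_2$ we have $B(u,h)=0$, so
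$$B(u,\tilde z')=\sum_{\omega\in E_2}\kappa_\omega\bar w_\omega\exp(-g_\omega(\varphi))\exp(-g_\omega(\tilde z))\,g_\omega(u)+\sum_{\omega\notin T}\kappa_\omega y_\omega g_\omega(u).$$
The last sum is integrable in $\tau$. This is equation~\eqref{edo} for the restricted triple. By induction, $\tilde z(\tau)-\sum_{m\ge2}h_m\ln_{m-1}\tau$ converges, which completes the proof.
\end{proof}

\section{Proof of theorem~\ref{multiway}}

To cover the case of divergence later on, we allow small errors in the fitting.

\begin{prop}\label{perturbed}
Let $L$ be a probability on $\Omega$ which charges every block, and whose support contains the support of every probability with the same marginals. Let $(X_n)$ be a sequence of positive measures converging to $L$, such that $X_{sn+k}=X_{sn+k-1}\exp(-r_n^k)$ with $r_n^k\in F_k$. Assume that for some $\vartheta\in{]0,1[}$,
\begin{equation}\label{fit}
X_{sn+k}(P)=L(P)+O(\vartheta^n)\qquad(1\le k\le s,\ P\in\pi_k).
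\end{equation}
Then the conclusions of theorem~\ref{multiway} hold, with the notations~\eqref{triple}.
\end{prop}

Theorem~\ref{multiway} follows from this proposition and Csisz\'ar's theorem. The rest of the section proves the proposition. We fix arbitrary norms $|\cdot|$, and set $d_n=|X_{sn}-L|$ and $f_n=X_{sn}(E)$. Note that $r_n\to0$, since $L$ charges every block.

\paragraph{Admissibility.}
For $u\in F$,
\begin{equation}\label{sym}
2B(u,u)=L((Au)^2)+\sum_kL((u^k)^2),
\end{equation}
so $B$ is positive definite on the whole of $F$. If $\sum_E\beta_\omega g_\omega$ vanishes on $N$, with $\beta\ge0$, then it is equal on $F$ to some $\sum_\Sigma c_\omega g_\omega$. For small $\eta>0$, the measure $L+\eta(\beta-c)$ is non-negative and has the same marginals as $L$, so $\beta=0$. By Gordan's theorem, some $u_0\in N$ satisfies $Au_0>0$ on $E$.

\paragraph{The steps are square-summable.}
With $r=r_n^k$, assumption~\eqref{fit} gives
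\begin{align*}
D(L||X_{sn+k-1})-D(L||X_{sn+k})&=X_{sn+k}(\exp r-1)-L(r)\\
&=L(\exp r-1-r)+O(\vartheta^n).
\end{align*}
Summing over $n$ and $k$ yields $\sum_n|r_n|^2<+\infty$.

\paragraph{Linearization.}
For $1\le k\le s$,
\begin{equation}\label{partial}
X_{sn+k}=X_{sn}-(r_n^1+\cdots+r_n^k)L+O(|r_n|^2+d_n|r_n|).
\end{equation}
Integrate $u^k$ against both sides, use~\eqref{fit} and sum over $k$. We get, uniformly over $u\in F$ with $|u|\le1$,
\begin{equation}\label{lin}
B(u,r_n)=(X_{sn}-L)(Au)+O(|r_n|^2+d_n|r_n|+\vartheta^n).
\end{equation}
In particular $|r_n|=O(d_n+\vartheta^n)$.

The space $F$ is the direct sum of $N$ and $N'=\{v\in F:\forall u\in N,\ B(u,v)=0\}$, and $\|v\|=L((Av)^2)^{1/2}$ is a norm on $N'$. Write $\theta_n=z_n+\varphi_n$ accordingly. On $\Sigma$, the sequence $X_{sn}=X_0\exp(-A\varphi_n)$ has a positive limit. So $\varphi_n$ tends to some $\varphi\in N'$, and
$$X_{sn}=L\exp(-A\psi_n)\text{ on }\Sigma,\quad\text{where }\psi_n=\varphi_n-\varphi.$$
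Thus $d_n=O(\|\psi_n\|+f_n)$, and for $|u|\le1$,
\begin{equation}\label{split}
(X_{sn}-L)(Au)=-L(Au\,A\psi_n)+\sum_{\omega\in E}X_{sn}(\omega)g_\omega(u)+O(\|\psi_n\|^2).
\end{equation}
By~\eqref{lin}, the left-hand side is $O(|r_n|+\vartheta^n)$. Taking $u$ proportional to $u_0$, for which the left-hand side is $\sum_EX_{sn}(\omega)g_\omega(u)$, gives $f_n=O(|r_n|+\vartheta^n)$. Taking $u$ proportional to $\psi_n$ then gives the same bound on $\|\psi_n\|$, hence on $d_n$. So the remainder in~\eqref{lin} is $O(d_n^2+\vartheta^n)$, and it is summable.

\paragraph{The component in $N$.}
For $u\in N$, equality~\eqref{lin} reads
$$B(u,z_{n+1}-z_n)=\sum_{\omega\in E}X_{sn}(\omega)g_\omega(u)+\ep_n(u),\quad\text{with }\sum_n|\ep_n|<+\infty.$$
Let $z(t)$ be the piecewise affine interpolation of $(z_n)$. For $n\le t<n+1$, set
$$w_\omega(t)=X_{sn}(\omega)\exp(g_\omega(z(t)))=X_0(\omega)\exp\big(g_\omega(z(t)-z_n-\varphi_n)\big).$$
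Since $z_{n+1}-z_n\to0$, this function tends to $X_0(\omega)\exp(-g_\omega(\varphi))>0$. Proposition~\ref{ode} applies and shows that $\theta_n-\sum_mh_m\ln_mn$ converges. Item~1 follows, because $r_n\to0$ and $\ln_m(sn+k)-\ln_mn$ converges for each $m\ge1$. If $E\ne\emptyset$, we also get
\begin{equation}\label{flow}
nX_{sn}(\omega)\to\alpha_\omega\quad(\omega\in E)
\end{equation}
for some multiplier $\alpha$ of $h_1$.

\paragraph{The component in $N'$.}
Define a linear map $Q:N'\to N'$ and vectors $\xi_n\in F$ by requiring that for all $u\in F$,
$$B(u,Qv)=L(Au\,Av),\qquad B(u,\xi_n)=\sum_{\omega\in E}X_{sn}(\omega)g_\omega(u).$$
By~\eqref{lin} and~\eqref{split}, $r_n=-Q\psi_n+\xi_n+O(d_n^2+\vartheta^n)$. Call $\xi'_n$ the component of $\xi_n$ in $N'$. Then
\begin{equation}\label{fast}
\psi_{n+1}=(I-Q)\psi_n+\xi'_n+O(\|\psi_n\|^2+f_n^2+\vartheta^n).
\end{equation}
The map $Q$ is injective since $B(v,Qv)=\|v\|^2$. By~\eqref{sym},
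$$\|v-Qv\|^2=\|v\|^2-2B(Qv,Qv)+\|Qv\|^2=\|v\|^2-\sum_kL\big(((Qv)^k)^2\big),$$
so $I-Q$ is a strict contraction of $N'$. As $\psi_n\to0$, there exists $\kappa<1$ such that $\|\psi_{n+1}\|\le\kappa\|\psi_n\|+O(f_n+\vartheta^n)$ for large $n$.

If $E$ is empty, $\psi_n$ tends to $0$ at an at least geometric rate. So do $d_n$ and $r_n$, which gives item~2.

Otherwise, \eqref{flow} gives $\psi_n=O(1/n)$ and the convergence of $n\xi_n$ to some $\xi$. By~\eqref{kkt}, the component of $\xi$ in $N$ is $h_1$. Call $\xi'$ the other one. Equality~\eqref{fast} becomes
$$(n+1)\psi_{n+1}=(I-Q)(n\psi_n)+\xi'+o(1),$$
so $n\psi_n\to Q^{-1}\xi'$ and $nr_n\to\xi-\xi'=h_1$. Hence $n(X_{sn}-L)$ converges, and so does each $n(X_{sn+k}-L)$ by~\eqref{partial}. On $E$, all these limits are equal to $\alpha$, which is not null. Finally, $D(L||X_n)=X_n(E)+O(n^{-2})$, and $\sum\alpha_\omega=B(h_1,h_1)$ by~\eqref{kkt}. This proves item~3. \qed

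\section{Proof of theorem~\ref{matrices}}

Let $\Omega=\Sigma\cup E$ be the set of $(i,j)\in\supp(X_0)$ such that $\lambda(i)=\lambda(j)$, partitioned into rows ($\pi_1$) and into columns ($\pi_2$). For $(i,j)\in\Omega$, set
$$Y_{2n}(i,j)=X_{2n}(i,j),\qquad Y_{2n+1}(i,j)=\lambda(i)X_{2n+1}(i,j).$$
Then $Y_{2n+k}=Y_{2n+k-1}\exp(-r_n^k)$ for $k=1,2$, with
$$r_n^1(i)=\ln\big(R_i(X_{2n})/\lambda(i)\big),\qquad r_n^2(j)=\ln\big(\lambda(j)C_j(X_{2n+1})\big).$$
By theorem~\ref{old}, $Y_n\to L$, the support of $L$ is maximal, and the entries of $X_n$ outside $\Omega$ decay geometrically. The last fact gives~\eqref{fit}. So proposition~\ref{perturbed} applies to $(Y_n)$.

A pair $(u^1,u^2)$ satisfies $u^1(i)+u^2(j)=0$ on $\Sigma$ if and only if $u^1(i)=-u(i)$ and $u^2(j)=u(j)$ for some function $u$ on the cells. With this identification, $g_{(i,j)}(u)=u(j)-u(i)$ and
$$B(u,v)=L(u^1v^1)+L(u^2v^1)+L(u^2v^2)=\sum_K\mu(K)u(K)v(K).$$
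Thus the triple~\eqref{triple} is the one of theorem~\ref{matrices}. For every $(i,j)\in\supp(X_0)$, in $\Omega$ or not,
$$X_{2n}(i,j)=X_0(i,j)\,(\lambda(j)/\lambda(i))^n\exp\big(-\theta_n^1(i)-\theta_n^2(j)\big).$$
Items 1, 2 and 3 now follow from the corresponding items of theorem~\ref{multiway}, which proposition~\ref{perturbed} provides.

In the case of slow convergence, $Y_n=X_n$, $E\neq\emptyset$, and $\mu(K)$ is the $a$-mass of the rows of $K$ as well as the $b$-mass of its columns. By item~3, both $ne(X_{2n})$ and $ne(X_{2n+1})$ tend to $\sum_K\mu(K)|h_1(K)|$. The limit of $nD(L||X_n)$ is $2B(h_1,h_1)$.

Let $u(K)+\ell/2$ be the greatest length of a directed path ending at $K$. Then $|u|\le\ell/2$, and $u$ increases by at least $1$ along every arc. Hence $B(h_1,h_1)\le B(u,u)\le\ell^2/4$, and the Cauchy--Schwarz inequality completes the proof of item~4. \qed

\section{Proof of theorem~\ref{uniform}}

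Set $d=p+q$, and attach to the $d$ vertices the masses $\mu(i)=a_i$ and $\mu(j)=b_j$. For a set $U$ of vertices, $a(U)$ and $b(U)$ denote the masses of its rows and of its columns. For a function $x$ on the vertices, set $X[x](i,j)=X_0(i,j)\exp(x(i)-x(j))$. Then $X_n=X[x_n]$, where $x_0=0$ and the IPFP performs alternately the updates
\begin{equation}\label{updates}
x(i)\leftarrow\ln\frac{a_i}{\sum_jX_0(i,j)\exp(-x(j))},\qquad
x(j)\leftarrow\ln\frac{\sum_iX_0(i,j)\exp(x(i))}{b_j}.
\end{equation}
These two maps are non-decreasing and commute with the addition of constants. In particular, they are $1$-Lipschitz for the supremum norm.

\subsection{A bound on the scaling factors}

Bounding the gaps between sorted scaling factors is a classical device (see for instance~\cite{ALOW}). Here we apply it to two barriers, in order to get a bound at each vertex which does not involve the masses of the other vertices.

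\begin{lemm}\label{apriori}
If $\Gamma(a,b,X_0)$ is non-empty, then for every $n\ge1$ and every vertex $v$,
$$|x_n(v)|\le2d\ln\frac{2n}{\nu\mu(v)}.$$
\end{lemm}

\begin{proof}
Set $\ep=1/n$ and fix $S\in\Gamma(a,b,X_0)$. Under the constraints $x(j)\ge0$ on the columns, we minimize
$$\sum_{i,j}\big(X[x](i,j)-S(i,j)(x(i)-x(j))\big)+\ep\sum_jb_jx(j).$$
Each term of the first sum is bounded below, and is coercive in $x(i)-x(j)$ when $S(i,j)>0$. So a minimizer $x^+$ exists. The matrix $X[x^+]$ has row sums $a_i$, and its column sums are at most $(1+\ep)b_j$, with equality when $x^+(j)>0$. By the monotonicity of~\eqref{updates}, $x_k\le x^++k\ep$ for all $k\ge1$.

Let $t<t'$ be consecutive elements of the set formed by $0$ and the values of $x^+$, with $0\le t<t'\le x^+(v)$. Set $U=\{x^+\ge t'\}$, and assume that $t'-t>\ln(2/\nu)$. Since the entries of $X[x^+]$ are at most $2$, no element of $\supp(X_0)$ joins a row of $U$ to a column outside $U$. The existence of $S$ then gives $a(U)\le b(U)$, so $b(U)\ge\mu(v)$. The mass that $X[x^+]$ puts on the rows outside $U$ and the columns of $U$ is $(1+\ep)b(U)-a(U)\ge\ep\mu(v)$. This mass is also at most $\exp(t-t')$. In all cases, $t'-t\le\Lambda:=\ln(2n/(\nu\mu(v)))$. There are at most $d$ such gaps, so $x_n(v)\le1+d\Lambda\le2d\Lambda$.

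For the lower bound, minimize under the constraints $x(j)\le0$ the function
$$\sum_{i,j}\big(X[x](i,j)-(1+\ep)S(i,j)(x(i)-x(j))\big)-\ep\sum_jb_jx(j).$$
At a minimizer $x^-$, the row sums are $(1+\ep)a_i$, and the column sums are at least $b_j$, with equality when $x^-(j)<0$. Hence $x_k\ge x^--k\ep$ for $k\geq1$. Consider a gap $x^-(v)\le t<t'\le0$ longer than $\ln(2/\nu)$, and set $U=\{x^-\le t\}$. No element of $\supp(X_0)$ joins a row outside $U$ to a column of $U$, so $b(U)\le a(U)$. Therefore $\exp(t-t')\ge(1+\ep)a(U)-b(U)\ge\ep\mu(v)$, and we conclude as before.
\end{proof}

\subsection{The upper bound}

We compare the times $n$ and $2n$, in the spirit of~\cite{DGK,GN}. Set $e_n=e(X_n)$, $\sigma_n=ne_n$ and $\phi=x_{2n}-x_n$. By~\eqref{descent}, for $n\ge1$,
\begin{equation}\label{doubling}
\frac{\sigma_{2n}^2}{8n}\le D(L||X_n)-D(L||X_{2n})=\sum_{i,j}L(i,j)(\phi(i)-\phi(j)).
\end{equation}
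Since $(e_n)$ is non-increasing, it suffices to bound $\sigma_n$ when $n$ is a power of $2$. Note that $\nu\le1/2$ and $\delta\le1/2$.

\paragraph{The bound involving $\ln n$.}
Set $\kappa_n=4d\ln(4n^2/\nu)$, and let $\hat\phi$ be the truncation of $\phi$ to $[-\kappa_n,\kappa_n]$. Lemma~\ref{apriori} gives $|\phi(v)|\le\kappa_n+4d\ln(1/(n\mu(v)))$. So each vertex where $\hat\phi\ne\phi$ satisfies $\mu(v)<1/n$ and $\mu(v)|\phi(v)-\hat\phi(v)|\le4d/n$. Hence the right-hand side of~\eqref{doubling} is at most
$$\frac{4d^2}n+\kappa_ne_n+\sum_{i,j}X_n(i,j)\big(\exp(\hat\phi(i)-\hat\phi(j))-1\big).$$
The number $X_n(i,j)\exp(\hat\phi(i)-\hat\phi(j))$ is equal to $X_{2n}(i,j)$ if no truncation occurs at $i$ or $j$, and it always lies between $X_n(i,j)$ and $X_{2n}(i,j)$. Thus the last sum is at most the mass of $X_n$ on the truncated rows and columns, which is at most $d/n+e_n$. We get
$$\sigma_{2n}^2\le8(\kappa_n+1)\sigma_n+40d^2.$$
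Since $\sigma_1\le2$ and $\kappa_n\ge8d$, induction gives $\sigma_n\le9(\kappa_n+1)$ for all powers of $2$. Hence $\sigma_n\le C_1d\ln(n/\nu)$ for all $n\ge1$, with an absolute constant $C_1$.

\paragraph{The bound involving $\delta$.}
As Wang does in~\cite{W2}, we treat $\Sigma$ and $E$ separately. Assume that $e_n\le\delta/4$. The restriction of $X_n$ to $E$ is a flow on the acyclic graph of the cells, and the absolute values of its divergences add up to at most $e_n$. So it is a sum of paths with total weight at most $e_n/2$. It follows that $X_n(E)\le de_n$, and that the arcs touching a given cell carry a mass at most $e_n$. Call $X'$ the restriction of $X_n$ to $\Sigma$. On each cell, the marginals of $X'$ are at $\ell^1$-distance at most $2e_n$ from $(a,b)$.

Let $t<t'$ be consecutive values of $x_n$ on a cell $K$, with $t'-t>\ln(1/\nu)$, and set $U=\{v\in K:x_n(v)\ge t'\}$. No element of $\supp(X_0)$ joins a row of $U$ to a column of $K\setminus U$. Hence $L$ gives the mass $b(U)-a(U)$ to the rows of $K\setminus U$ and the columns of $U$. This mass is positive because $K$ is connected, so it is at least $\delta$. The mass of $X'$ on the same block is at least $\delta-2e_n\ge\delta/2$, and at most $\exp(t-t')$. Thus all gaps are at most $\Lambda=\ln(2/(\nu\delta))$, and the oscillation of $x_n$ on $K$ is at most $|K|\Lambda$, where $|K|$ is the number of vertices of $K$. The same holds for $x_{2n}$.

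After subtracting a constant on each cell, we may assume that $|\phi|\le|K|\Lambda$ on $K$. The right-hand side of~\eqref{doubling} is then at most
$$\sum_K2e_n|K|\Lambda+\sum_{(i,j)\in\Sigma}X_n(i,j)(\phi(i)-\phi(j))\le2d\Lambda e_n+X_{2n}(\Sigma)-X_n(\Sigma)\le3d\Lambda e_n.$$
So $\sigma_{2n}^2\le24d\Lambda\sigma_n$, and $\sigma_{2n}\le\max(\sigma_n,24d\Lambda)$.

By~\eqref{descent}, $ne_n^2/2\le D(L||X_1)\le D(L||X_0)\le\ln(1/\nu)$. Hence $e_n\le\delta/4$ for all $n\ge n_0$, where $n_0$ is the least power of $2$ above $32\delta^{-2}\ln(1/\nu)$. We use the first bound up to $n_0$ and the last inequality beyond. This gives $\sigma_n\le C_2d\ln(1/(\nu\delta))$ for all $n$, with an absolute constant $C_2$. Item~1 is proved.

\subsection{The lower bound}

Let $p=q=2k$ with $k\ge2$. Let the support of $X_0$ consist of the diagonal, of the paths $1\to\cdots\to k$ and $k+1\to\cdots\to2k$, and of the arc $(1,2k)$. Take $a=b$, with $a_1=a_{2k}=1/8$ and $a_i=3/(8(k-1))$ otherwise. As in the example of a path, \eqref{kkt} holds with
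$$h_1(i)=-h_1(2k+1-i)=i-1-3k/8\qquad(1\le i\le k)$$
and a multiplier which is positive on both paths and null on $(1,2k)$. Since $h_1(2k)-h_1(1)=3k/4>1$, theorem~\ref{matrices} gives $M=1$ and $X_n(1,2k)=O(n^{-3k/4})$.

Given $\eta>0$, add $\eta$ to the entry $(1,2k)$ of the diagonal matrix $L$ and divide by $1+\eta$. Call $\tilde a,\tilde b$ the marginals of the result, so that $\Gamma(\tilde a,\tilde b,X_0)\ne\emptyset$. Call $\tilde X_n=X[\tilde x_n]$ the corresponding IPFP and $\tilde e$ the corresponding error. The logarithms of the marginals have changed by at most $8\eta$. Since the maps~\eqref{updates} are $1$-Lipschitz, $\|\tilde x_n-x_n\|_\infty\le8\eta n$.

The sum of the first $k$ rows of $\tilde X_n$ exceeds the sum of its first $k$ columns by $\tilde X_n(1,2k)$, whereas the same difference for the target marginals is $\eta/(1+\eta)$. Therefore
$$\tilde e(\tilde X_n)\ge\frac\eta{1+\eta}-\exp(16\eta n)\,X_n(1,2k).$$
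Choose $\eta=k\ln n/(64n)$. The last term is $O(n^{-k/2})=O(1/n)$, while the first one is equivalent to $(p+q)\ln n/(256n)$. Item~2 follows. \qed

\end{document}
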